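\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\bfPi}{\boldsymbol\Pi}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Joint tails of triangular stochastic recurrence equations]
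{Joint tails of stochastic recurrence equations with triangular matrices\\
-- with application to GARCH$(1,1)$ processes --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary solution $\bfW$ of a stochastic recurrence equation with nonnegative triangular matrices may have coordinates with different tail indices. We determine, in every dimension, the probability that several coordinates are large together. In every direction $a$, the probability that $W_i>x^{a_i}$ for all $i$ is $x^{-I(a)+o(1)}$, where $I$ is explicit and in general not convex. If the diagonal is non-lattice, then in almost every direction this probability is asymptotic to $Cx^{-I(a)}(\log x)^\beta$ with an explicit $\beta\in\frac12\Z$. We also prove that $\bfW$ is regularly varying under coordinatewise scaling, and we decide which coordinates are asymptotically dependent. The results apply to GARCH$(1,1)$ models with one-way volatility spillovers.
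\end{abstract}
\maketitle

\section{Introduction}

Let $(\bfA_n,\bfB_n)_{n\in\Z}$ be i.i.d., with $\bfA_n$ a $d\times d$ matrix and $\bfB_n$ a vector. The object of this paper is the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
\bfW_n=\bfA_n\bfW_{n-1}+\bfB_n,\qquad n\in\Z .
\end{equation}
If the products of the matrices contract, \eqref{sre} has a unique stationary solution \cite{BP}. Let $\bfW=(W_1,\dots,W_d)$ have its marginal law.

Kesten \cite{Kes} proved that $\bfW$ has power tails when the matrices are nonnegative and irreducible. Goldie \cite{Gol} gave a direct proof for $d=1$, and invertible matrices were treated in \cite{AM,GL}; see the monograph \cite{BDM}. In these theorems one index governs all coordinates, and one limit measure describes their joint extremes.

Triangular matrices behave differently. Suppose that $\E A_{jj}^{\alpha_j}=1$. For $d=2$ and $\alpha_1\ne\alpha_2$, Damek, Matsui and \'Swi\c atkowski \cite{DMS} showed that $W_1$ and $W_2$ have tail indices $\min(\alpha_1,\alpha_2)$ and $\alpha_2$. Matsui and \'Swi\c atkowski \cite{MS} extended this to any $d$ when the $\alpha_j$ are distinct. The bivariate case $\alpha_1=\alpha_2$, where logarithmic factors appear, was studied in \cite{DZ,DM}.

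These papers do not describe the joint behavior of coordinates with different tails. That question is raised in \cite[Remark 3.6]{DMS} and again at the end of \cite[Section 3]{DM}. It matters in applications, since it asks how likely several assets are to crash at once. The closest work concerns diagonal matrices, where the coordinates do not feed into each other. There Mentemeier and Wintenberger \cite{MW} and Damek \cite{Dam} proved regular variation under coordinatewise scaling and characterized asymptotic independence. Damek and Mentemeier \cite{DMe} studied the smaller scale on which simultaneous extremes then appear.

We answer the question for nonnegative triangular matrices of any size and any pattern of zeros, under the assumptions of Section \ref{sec:model}. The indices $\alpha_j$ may coincide. Let $J$ be a set of coordinates.
\begin{itemize}
\item For every $a\in(0,\infty)^J$ we have $\P(W_i>x^{a_i},\,i\in J)=x^{-I(a)+o(1)}$. Here $I(a)$ is the smallest value among finitely many explicit convex programs (Theorem \ref{thm:rate}).
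\item For all $a$ outside an explicitly described null set,
\[
\P(W_i>y_ix^{a_i},\,i\in J)\sim C(a)\prod_{i\in J}y_i^{-u_i}\;x^{-I(a)}(\log x)^{\beta(a)},
\]
where $0<C(a)<\infty$, $u=\nabla I(a)$, and $\beta(a)\in\frac12\Z$ is explicit. This is our main result, Theorem \ref{thm:main}.
\item When each coordinate is scaled by its own quantiles, $\bfW$ is regularly varying. We identify the limit measure and the asymptotically dependent pairs (Theorem \ref{thm:rv}).
\end{itemize}
Section \ref{sec:garch} works out the bivariate model of \cite{DMS} and applies the results to GARCH$(1,1)$ processes.

Each $W_i$ is a sum of weights of paths in the graph of nonzero entries, as in \cite{MS}. A joint extreme needs one heavy path for each coordinate, and all these paths use the same matrices. They may merge, travel together and separate again, and the cost depends on the order in which they do so. As a result $I$ need not be convex, so it cannot be obtained by optimizing a moment bound (Remark \ref{rem:convex}). To reach exact asymptotics we decompose according to the heaviest paths and change the measure along them. The key estimate, Lemma \ref{lem:rivals}, shows that a competing path matters only if it differs from the heaviest one during a bounded time.

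Exponential tilting combined with a local limit theorem is the classical approach to hitting problems for multidimensional random walks; see \cite{BM}, and \cite{Col} for logarithmic asymptotics. Our exponent $\beta$ resembles the one at a multiple point of a generating function \cite{PW}. We do not treat signed entries, and in the exceptional directions we obtain only the exponent $I(a)$.

\section{Triangular stochastic recurrence equations}\label{sec:model}

Throughout, $C$ and $\kappa$ denote positive constants that may change from line to line. Inequalities between vectors are coordinatewise, and $\one=(1,\dots,1)$.

\subsection{The model}
Let $(\bfA,\bfB)$ be a generic element of the sequence. We assume the following.
\begin{itemize}
\item[(A1)] $\bfA$ is upper triangular. All $A_{jj}$ and $B_j$ are a.s.\ positive. Every other entry is either a.s.\ positive or a.s.\ zero.
\item[(A2)] $\E\log A_{jj}<0$ for all $j$, and $\P(\min_jA_{jj}>1)>0$.
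\end{itemize}
Put $\bfX=(\log A_{11},\dots,\log A_{dd})$ and
\[
\Lambda(\theta)=\log\E e^{\ip{\theta}{\bfX}},\qquad
p_0=\sup\{\theta_1+\dots+\theta_d:\ \theta\ge0,\ \Lambda(\theta)\le0\}.
\]
By (A2), $p_0$ is finite.
\begin{itemize}
\item[(A3)] There are $p>p_0$ and $p'>0$ such that $\E(\xi^p+\xi^{-p'})<\infty$ for each nonzero entry $\xi$ of $\bfA$ and $\bfB$.
\item[(A4)] $\bfX$ is non-lattice: $|\E e^{\mathrm i\ip{\zeta}{\bfX}}|<1$ for all $\zeta\in\R^d\setminus\{0\}$.
\end{itemize}
Under (A1)--(A3), each $j$ has a unique $\alpha_j\in(0,p_0]$ with $\E A_{jj}^{\alpha_j}=1$. Condition (A4) holds, for instance, if $\bfX$ has a density. It makes $\Lambda$ strictly convex.

\subsection{Stationarity}
Add a vertex $\dagger=d+1$ and extend the matrix by $A_{j\dagger}=B_j$, $A_{\dagger\dagger}=1$ and $A_{\dagger j}=0$. A \emph{path} from $i$ is a sequence $\gamma(0)=i,\gamma(1),\dots$ that uses only nonzero entries $A_{\gamma(n-1)\gamma(n)}$ and eventually equals $\dagger$. Paths are nondecreasing. We write $i\preceq j$ if some path from $i$ visits $j$. Let $|\gamma|$ be the time at which $\gamma$ reaches $\dagger$, and let
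\[
w(\gamma)=\prod_{n\ge1}(\bfA_n)_{\gamma(n-1)\gamma(n)} .
\]
A path has at most $d$ jumps, so there are $O(n^d)$ paths with $|\gamma|\le n$. With $\bfPi_n=\bfA_1\cdots\bfA_n$ we realize $\bfW$ as $\sum_{n\ge0}\bfPi_n\bfB_{n+1}$. In other words,
\begin{equation}\label{paths}
W_i=\sum_{\gamma(0)=i}w(\gamma).
\end{equation}

\begin{lemma}\label{lem:long}
There is $\delta_0>0$ such that the event
\[
\Omega(n)=\{w(\gamma)\le e^{-\delta_0|\gamma|}\text{ for all paths with }|\gamma|>n\}
\]
has probability at least $1-Ce^{-\delta_0n}$. On this event
\begin{equation}\label{max}
W_i\le Cn^d\max\{w(\gamma):\gamma(0)=i,\ |\gamma|\le n\}+C .
\end{equation}
\end{lemma}

\begin{proof}
For $0<q<\min_j\alpha_j$ we have $\E w(\gamma)^q\le Ce^{-\kappa|\gamma|}$. Markov's inequality and a union bound give the first claim. The second follows from \eqref{paths}.
\end{proof}

In particular \eqref{paths} converges a.s., and it gives the stationary law of \eqref{sre}.

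\subsection{Bundles of paths}
Fix a nonempty $J\subset\{1,\dots,d\}$. A \emph{bundle} on $J$ is a family $\Gamma=(\gamma_i)_{i\in J}$ in which $\gamma_i$ is a path from $i$. Put
\[
S(\Gamma)=(\log w(\gamma_i))_{i\in J},\qquad |\Gamma|=\max_i|\gamma_i| .
\]
The vector $\Gamma(n)=(\gamma_i(n))_{i\in J}$ is the \emph{configuration} at time $n$. Step $n$ is a \emph{jump} if $\Gamma(n)\ne\Gamma(n-1)$. There are at most $d^2$ jumps.

The \emph{itinerary} of $\Gamma$ is the list of distinct configurations that it visits before $(\dagger,\dots,\dagger)$. There are finitely many itineraries. A bundle with itinerary $\sigma$ is determined by its \emph{holding times} $h_c$, $c\in\sigma$, where $h_c$ is the number of steps from $c$ to $c$. These are arbitrary nonnegative integers.

Let $e_1,\dots,e_d$ be the standard basis and $e_\dagger=0$. For a configuration $c$ and $v\in\R^J$ put
\[
\theta(c,v)=\sum_{i\in J}v_ie_{c_i},\qquad \Lambda_c(v)=\Lambda(\theta(c,v)).
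\]
Thus the exponents of paths sitting at the same vertex add up. Define
\begin{equation}\label{rate}
\begin{gathered}
D_\sigma=\{v\in[0,\infty)^J:\ \Lambda_c(v)\le0\text{ for all }c\in\sigma\},\\
I_\sigma(a)=\max_{v\in D_\sigma}\ip va,\qquad I(a)=\min_\sigma I_\sigma(a).
\end{gathered}
\end{equation}
Every itinerary contains the initial configuration $(i)_{i\in J}$. Hence $\sum_iv_i\le p_0$ on $D_\sigma$, and $D_\sigma$ is compact and convex. By (A2), every small $v>0$ satisfies $\Lambda_c(v)<0$ for all $c\in\sigma$.

Let $\Gamma$ have itinerary $\sigma$ and let $v\in D_\sigma$. By independence and (A3),
\begin{equation}\label{Q}
Q(\Gamma):=\E e^{\ip v{S(\Gamma)}}=C_{\sigma,v}\exp\Big(\sum_{c\in\sigma}h_c\Lambda_c(v)\Big)\le C .
\end{equation}
We shall use the probability measure $d\P_\Gamma=Q(\Gamma)^{-1}e^{\ip v{S(\Gamma)}}d\P$. Under $\P_\Gamma$ the pairs $(\bfA_n,\bfB_n)$ remain independent, and their laws belong to a finite family. A step from $c$ to $c$ is tilted by $e^{\ip{\theta(c,v)}{\bfX}}$, and it adds to $S(\Gamma)$ a vector with mean $\nabla\Lambda_c(v)$. By (A3) and H\"older's inequality, the logarithms of all nonzero entries have some two-sided exponential moment under each of these laws.

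\section{Main results}

In Sections \ref{sec:rate} and \ref{sec:exact} we write $t=\log x$.

\subsection{The joint tail exponent}\label{sec:rate}

\begin{theorem}\label{thm:rate}
Assume {\rm(A1)--(A3)}. For every $a\in(0,\infty)^J$,
\[
\lim_{x\to\infty}\frac{\log\P(W_i>x^{a_i},\ i\in J)}{\log x}=-I(a).
\]
\end{theorem}

\begin{proof}
By \eqref{Q} and Markov's inequality, a bundle with itinerary $\sigma$ satisfies
\begin{equation}\label{chernoff}
\P\big(S(\Gamma)\ge ta-y\one\big)\le Ce^{p_0y}e^{-tI_\sigma(a)},\qquad y\ge0 .
\end{equation}
Choose $T$ with $\delta_0T>I(a)+1$. If $\Omega(Tt)$ holds and $W_i>e^{ta_i}$ for $i\in J$, then by \eqref{max} some bundle with $|\Gamma|\le Tt$ has $S(\Gamma)\ge ta-C(\log t)\one$. The number of bundles with $|\Gamma|\le Tt$ is polynomial in $t$, so \eqref{chernoff} gives the upper bound.

For the lower bound, take $\sigma$ with $I_\sigma(a)=I(a)$ and a maximizer $v\in D_\sigma$. Slater's condition holds. Hence the Kuhn--Tucker theorem gives numbers $s_c\ge0$ such that
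\begin{equation}\label{kkt}
s_c\Lambda_c(v)=0,\qquad \sum_{c\in\sigma}s_c\nabla\Lambda_c(v)\ge a,
\end{equation}
with equality in every coordinate $i$ with $v_i>0$. Let $\Gamma$ have itinerary $\sigma$ and holding times $\lfloor(1+\eps)ts_c\rfloor$. Then $Q(\Gamma)=C_{\sigma,v}$. By the law of large numbers, with $\P_\Gamma$-probability tending to one we have $S(\Gamma)>ta$ and $\ip v{S(\Gamma)}\le(1+2\eps)tI(a)$. Therefore $\P(S(\Gamma)>ta)\ge\kappa e^{-(1+2\eps)tI(a)}$. Since $W_i\ge w(\gamma_i)$, the lower bound follows.
\end{proof}

\subsection{Exact joint tail behavior}\label{sec:exact}
From now on we assume (A1)--(A4). Fix $a\in(0,\infty)^J$, and call $\sigma$ \emph{optimal} if $I_\sigma(a)=I(a)$. Our first condition on $a$ is:
\begin{itemize}
\item[(R1)] There is a vector $u$ which, for every optimal $\sigma$, is the only maximizer of $\ip va$ on $D_\sigma$.
\end{itemize}
Put $K=\{i\in J:u_i>0\}$, $k=|K|$ and $a_K=(a_i)_{i\in K}$. The set $K$ is nonempty because $\ip ua=I(a)>0$. We also regard $u$ as a vector in $\R^K$.

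An itinerary $\tau$ on $K$, or a bundle with this itinerary, is \emph{admissible} if $\Lambda_c(u)\le0$ for all $c\in\tau$. A configuration $c\in\tau$ is \emph{critical} if $\Lambda_c(u)=0$. Let $c^1,\dots,c^m$ be the critical configurations of an admissible $\tau$, in their order. Put
\[
\theta^r=\theta(c^r,u),\qquad \mu^r=\nabla\Lambda_{c^r}(u)\in\R^K,\qquad Ms=\sum_{r=1}^ms_r\mu^r,
\]
\[
\cP_\tau=\{s\in[0,\infty)^m:\ Ms=a_K\}.
\]
By strict convexity $\ip u{\mu^r}>0$, so $\cP_\tau$ is a compact polytope, possibly empty. Its points are the rescaled holding times with which the paths from $K$ reach the levels $a_K$ on average.

The remaining coordinates must reach their levels at no extra cost. With $\partial_\dagger\Lambda=0$, put
\begin{gather*}
\Phi_j(s)=\max\Big\{\sum_{r=1}^ms_r\,\partial_{j_r}\Lambda(\theta^r):\ j\preceq j_1\preceq\dots\preceq j_m\Big\},\\
g_\tau(s)=\min_{j\in J\setminus K}\big(\Phi_j(s)-a_j\big),
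\end{gather*}
where $g_\tau=+\infty$ if $K=J$. We call $\tau$ \emph{feasible} if it is admissible and $g_\tau\ge0$ somewhere on $\cP_\tau$.

\begin{definition}
The direction $a$ is \emph{regular} if it satisfies (R1) and the following two conditions.
\begin{itemize}
\item[(R2)] $a_K$ lies in no proper subspace of $\R^K$ spanned by vectors with entries in $\{0,1\}$.
\item[(R3)] For each feasible $\tau$, the set $\cP_\tau\cap\{g_\tau>0\}$ is dense in $\cP_\tau\cap\{g_\tau\ge0\}$.
\end{itemize}
We then put
\begin{equation}\label{beta}
\beta_\tau=\frac{m+\dim\cP_\tau-k}2,\qquad \beta(a)=\max_{\tau\text{ feasible}}\beta_\tau .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A4)}. Lebesgue almost every $a\in(0,\infty)^J$ is regular. For each regular $a$ there is $C(a)\in(0,\infty)$ such that, as $x\to\infty$,
\begin{equation}\label{main}
\P(W_i>y_ix^{a_i},\ i\in J)\sim C(a)\prod_{i\in J}y_i^{-u_i}\;x^{-I(a)}(\log x)^{\beta(a)} .
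\end{equation}
The numbers $y_i>0$ may depend on $x$, provided that $\log y_i=o(\sqrt{\log x})$.
\end{theorem}

Thus, given a joint exceedance, the ratios $W_i/x^{a_i}$ with $i\in K$ are asymptotically independent Pareto variables with indices $u_i$. The other ratios tend to infinity. If the drifts $\mu^1,\dots,\mu^m$ are linearly independent, then $\beta_\tau=-(k-m)/2$.

The proof needs three lemmas.

\begin{lemma}\label{lem:generic}
Under {\rm(R1)} there is a feasible itinerary. Almost every $a$ is regular.
\end{lemma}

\begin{proof}
Take an optimal $\sigma$ and multipliers $s_c$ as in \eqref{kkt}, with $v=u$. Restricting the configurations of $\sigma$ to $K$ gives an admissible itinerary $\tau$. If all paths from $K$ are at $\dagger$ in $c$, then $\nabla\Lambda_c(u)$ vanishes on $K$ and is nonpositive elsewhere. We may drop such $c$ from \eqref{kkt}. Let $s_r$ be the sum of the $s_c$ over those $c$ that restrict to $c^r$. Then $Ms=a_K$.

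For $j\notin K$, choose in each of these groups the configuration with the largest value of $\partial_{c_j}\Lambda(\theta^r)$. This shows that $\Phi_j(s)\ge a_j$. So $\tau$ is feasible.

The functions $I_\sigma$ are convex and finite, and $I$ is Lipschitz. At almost every $a$ all of them are differentiable. The maximizer on $D_\sigma$ is then unique and equals $\nabla I_\sigma(a)$. If $\sigma$ is optimal, $I_\sigma-I$ has a minimum at $a$, so this maximizer is $\nabla I(a)$. This gives (R1). Condition (R2) fails only on finitely many hyperplanes.

For (R3), fix $K\ne J$, $\sigma$ and $\tau$, and consider the directions satisfying (R1) that have this set $K$ and for which $\sigma$ is optimal. Then $u$ is the unique maximizer of $\ip va$ on $\{v\in D_\sigma:v_j=0\text{ for }j\notin K\}$. So $u$, $\cP_\tau$ and $\Phi=(\Phi_j)_{j\in J\setminus K}$ depend only on $a_K$.

Divide $\cP_\tau$ into finitely many polytopes $\cP'$ on which $\Phi$ is affine. The set $\{b:\ b\le\Phi(s)\text{ for some }s\in\cP'\}$ is a polyhedron. Suppose that $a_{J\setminus K}$ is not on its boundary. Then either $g_\tau<0$ on $\cP'$, or $g_\tau>0$ at some point of $\cP'$. In the second case $\{g_\tau>0\}$ is dense in $\{g_\tau\ge0\}$ within $\cP'$, because $g_\tau$ is concave there.

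Hence, for fixed $a_K$, condition (R3) fails only on finitely many hyperplanes. The condition is semialgebraic in $a$ and the numbers $\partial_j\Lambda(\theta^r)$, which are Borel functions of $a$. Fubini's theorem completes the proof.
\end{proof}

Let $a$ be regular and $\tau$ admissible. Let $\nu_r$ be the law of $(\log A_{c^r_ic^r_i})_{i\in K}$ under the measure tilted by $e^{\ip{\theta^r}{\bfX}}$. Its mean is $\mu^r$. For $h\in\N_0^m$, let $U_h$ be a sum of independent vectors, $h_r$ of which have law $\nu_r$. Put
\[
\mathsf e_t(h)=t^{-k/2}\exp\Big(-\frac{|Mh-ta_K|}{2\sqrt t}\Big).
\]
We equip $\cP_\tau$ with Lebesgue measure of its own dimension, which is the unit mass if $\cP_\tau$ is a point.

\begin{lemma}\label{lem:llt}
The following statements hold as $t\to\infty$.
\begin{itemize}
\item[(a)] For fixed $\kappa_0>0$, uniformly in $h$ and $y\in\R^K$,
\[
\E e^{-\kappa_0|U_h-ta_K-y|}\le Ce^{C|y|/\sqrt t}\,\mathsf e_t(h).
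\]
\item[(b)] The sum of $\mathsf e_t(h)$ over those $h$ with $h/t$ outside a fixed neighborhood of $\cP_\tau$ is $O(e^{-\kappa\sqrt t})$. If $\cP_\tau=\emptyset$, this applies to the whole sum. If $\cP_\tau\neq\emptyset$, the whole sum is $O(t^{\beta_\tau})$, and for each fixed $L$ the part with $\min_rh_r\le L$ is $o(t^{\beta_\tau})$.
\item[(c)] Let $\cP_\tau\ne\emptyset$. There is a bounded, a.e.\ positive function $\rho_\tau$ on $\cP_\tau$ with the following property. Let $H(\zeta)$ be $e^{-\ip u\zeta}$ times the indicator of $(0,\infty)^K$ or of $(0,1]^K$. If $\psi$ is bounded and continuous and $y=o(\sqrt t)$, then
\[
t^{-\beta_\tau}\sum_h\psi(h/t)\,\E H(U_h-ta_K-y)\longrightarrow\int_{\R^K} H\cdot\int_{\cP_\tau}\psi\rho_\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_r$ be the span of the indicator vectors of the sets $\{i\in K:c^r_i=j\}$, $j\le d$. By (A4), $\nu_r$ is carried by $L_r$ and is non-lattice in $L_r$. So $\mu^r\in L_r$, and the covariance matrix $V_r$ of $\nu_r$ has range $L_r$. If $s\in\cP_\tau$, then $a_K\in\sum_{r:s_r>0}L_r$. By (R2), the matrix $V(s)=\sum_rs_rV_r$ is positive definite. This remains true, uniformly, on a compact neighborhood $\mathcal U$ of $\cP_\tau$ in $[0,\infty)^m$.

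For $h/t\in\mathcal U$, the characteristic function of $U_h$ is therefore bounded in modulus by $e^{-\kappa_Rt|\zeta|^2}$ on each ball $|\zeta|\le R$. If $h/t\to s\in\mathcal U$, then $(U_h-Mh)/\sqrt t$ converges to the centered normal law with covariance $V(s)$. Let $\varphi_s$ be its density. These two facts are the inputs of the Fourier proof of Stone's local limit theorem \cite{Sto}. That proof gives, for every bounded box $\Delta$ and uniformly in $\zeta$,
\begin{equation}\label{stone}
t^{k/2}\,\P(U_h\in\zeta+\Delta)=|\Delta|\,\varphi_s\big((\zeta-Mh)/\sqrt t\big)+o(1).
\end{equation}
It also gives $\P(U_h\in\zeta+\Delta)\le Ct^{-k/2}$ for all $h/t\in\mathcal U$.

(a) Let $h/t\in\mathcal U$, and split $U_h$ into two independent halves. Each half $U$ obeys the last bound, and $\E e^{|U-\E U|/\sqrt t}\le C$. If $U_h\in\zeta+[0,1]^K$, then one half deviates from its mean by at least $|\zeta-Mh|/2-C$. Conditioning on that half gives
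\[
\P(U_h\in\zeta+[0,1]^K)\le Ct^{-k/2}e^{-|\zeta-Mh|/(2\sqrt t)} .
\]
Summing over unit cubes proves (a) in this case.

Outside any fixed neighborhood of $\cP_\tau$ we have, since $\ip u{\mu^r}>0$,
\begin{equation}\label{far}
|Mh-ta_K|\ge\kappa(t+|h|).
\end{equation}
If $|y|\ge|Mh-ta_K|/2$, the right side of (a) exceeds one when $C\ge3/2$. Otherwise the left side is at most $Ce^{-\kappa|Mh-ta_K|}$, by Chernoff's bound and \eqref{far}. This proves (a).

(b) and (c). The first claim of (b), including the case $\cP_\tau=\emptyset$, follows from \eqref{far}. Now let $\cP_\tau\ne\emptyset$ and $f=\dim\cP_\tau$. Write each sum over $h$ as $t^m$ times an integral over $s\ge0$, with $h=\lfloor ts\rfloor$. Substitute $s=s'+\eta/\sqrt t$, where $s'$ lies in the affine hull of $\cP_\tau$ and $\eta$ is orthogonal to that hull. Then
\[
t^{m-k/2}\,ds=t^{\beta_\tau}\,ds'\,d\eta,\qquad Mh-ta_K=\sqrt t\,M\eta+O(1).
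\]
Hoffman's bound \cite{Hof} states that $\operatorname{dist}(s,\cP_\tau)\le C|Ms-a_K|$ for all $s\ge0$. Hence
\[
t^{k/2}\mathsf e_t(h)\le C\exp\big(-\kappa|\eta|-\kappa\sqrt t\operatorname{dist}(s',\cP_\tau)\big).
\]
By (a), this provides an integrable majorant in both (b) and (c). It also shows that only $s'\in\cP_\tau$ contributes to the limit.

Let $Z$ be the set of $r$ such that $s_r$ vanishes identically on $\cP_\tau$. Let $\mathcal C$ be the set of $\eta$ with $\eta_r>0$ for all $r\in Z$. This is a nonempty open cone, because the basis vectors indexed by $Z$ are orthogonal to the affine hull. For almost every pair $(s',\eta)$ with $s'\in\cP_\tau$, the condition $s\ge0$ holds for large $t$ exactly when $\eta\in\mathcal C$. In that case $\min_rh_r\to\infty$. Dominated convergence proves (b).

Approximating $H$ by step functions in \eqref{stone}, we obtain
\[
t^{k/2}\E H(U_h-ta_K-y)\to\varphi_{s'}(M\eta)\int H .
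\]
This proves (c), with $\rho_\tau(s')=\int_{\mathcal C}\varphi_{s'}(M\eta)\,d\eta$.
\end{proof}

Let $\Gamma$ be an admissible bundle on $K$. Write $h\in\N_0^m$ for its critical holding times and $h^\circ$ for the sum of the other holding times. The measure $\P_\Gamma$ is now taken with $v=u$, and \eqref{Q} gives $Q(\Gamma)\le Ce^{-\kappa h^\circ}$.

A \emph{rival} of $\gamma_i$ is a path $\gamma$ from $i$ such that $\Gamma$ stays admissible when $\gamma_i$ is replaced by $\gamma$. Its \emph{distance} is $\ell=\#\{n:\gamma(n)\ne\gamma_i(n)\}$. In particular $\gamma_i$ is its own rival, at distance $0$.

Let $[n_1,n_2]$ be a maximal interval on which $\gamma$ and $\gamma_i$ disagree. Then $\gamma_i$ jumps at some step in $[n_1,n_2+1]$, for otherwise monotonicity would force $\gamma$ to be constant there too. So the two paths use different entries only at steps within distance $\ell$ of a jump of $\gamma_i$. Consequently there are at most $C(\ell+1)^d$ rivals at distance at most $\ell$.

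For $\delta>0$ and $\ell\ge1$, let $B_\ell(\Gamma)$ be the event that, for some $i\in K$, a rival $\gamma$ of $\gamma_i$ at distance $\ell$ satisfies $w(\gamma)>e^{-\delta\ell}w(\gamma_i)$.

\begin{lemma}\label{lem:rivals}
One can choose $\delta\in(0,\delta_0]$ so that the following holds. Let $b=ta_K+o(\sqrt t)$. For large $t$, all admissible $\Gamma$, all $y\ge0$ and all $\ell\ge1$,
\begin{align}
\P(S(\Gamma)>b-y\one)&\le Ce^{Cy-\kappa h^\circ}e^{-\ip ub}\,\mathsf e_t(h),\label{one}\\
\P(S(\Gamma)>b-y\one,\ B_\ell(\Gamma))&\le Ce^{Cy-\kappa h^\circ-\kappa\ell}e^{-\ip ub}\,\mathsf e_t(h).\label{two}
\end{align}
\end{lemma}

\begin{proof}
Let $\kappa_0=\min_{i\in K}u_i$ and $S=S(\Gamma)$. Then
\begin{equation}\label{ind}
\one\{S>b-y\one\}\le e^{Cy}e^{-\ip ub}\,e^{\ip uS}\,e^{-\kappa_0|S-b|}.
\end{equation}
Under $\P_\Gamma$ we have $S=U_h+S'$, where $S'$ is an independent sum of at most $h^\circ+d^2$ independent vectors with exponential moments. Thus $\E_\Gamma e^{C|S'|/\sqrt t}\le e^{C(h^\circ+1)/\sqrt t}$. Condition on $S'$ and apply Lemma \ref{lem:llt}(a). Since $Q(\Gamma)\le Ce^{-\kappa h^\circ}$, we obtain \eqref{one} for large $t$.

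For \eqref{two}, fix $i$ and a rival $\gamma$ at distance $\ell$, and put $q=\kappa_0/2$. Then
\[
\one\{w(\gamma)>e^{-\delta\ell}w(\gamma_i)\}\le e^{q\delta\ell}\big(w(\gamma)/w(\gamma_i)\big)^q .
\]
We multiply this by \eqref{ind} and tilt by $e^{\ip uS}(w(\gamma)/w(\gamma_i))^q$. This density is again a product over the steps. In each step the exponents are nonnegative and add up to at most $p_0$.

Consider a step at which neither $\Gamma$ nor $\gamma$ jumps and $\gamma$ differs from $\gamma_i$. There are at least $\ell-C$ such steps. Let $c$ be the configuration of $\Gamma$ at this step, and let $c'$ be the configuration after the replacement. The step is tilted by
\[
\theta'=(1-\lambda)\theta(c,u)+\lambda\theta(c',u),\qquad \lambda=q/u_i\in(0,\tfrac12].
\]
Both bundles are admissible, so $\Lambda_c(u)\le0$ and $\Lambda_{c'}(u)\le0$. This includes the terminal configuration, for which $\theta=0$. Moreover,
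\[
\theta(c,u)-\theta(c',u)=u_i(e_{c_i}-e_{c'_i})\ne0 .
\]
There are finitely many pairs $(c,c')$. By strict convexity, $\Lambda(\theta')\le\frac12\Lambda_c(u)-\kappa_1$ for a constant $\kappa_1>0$. The total mass of the tilted measure is therefore at most $Ce^{-\kappa h^\circ-\kappa_1\ell}$. We choose $\delta\le\delta_0$ with $q\delta<\kappa_1/2$.

Under the normalized tilted measure, $S=U_{h'}+S'$. Here $|h-h'|\le\ell+C$, and $S'$ is an independent sum of at most $h^\circ+\ell+C$ vectors whose laws belong to a finite family. Lemma \ref{lem:llt}(a) gives
\[
\E\, e^{-\kappa_0|S-b|}\le Ce^{C(h^\circ+\ell)/\sqrt t}\,\mathsf e_t(h)
\]
under this measure. Summing over $i$ and over the $O(\ell^d)$ rivals proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:generic}, it remains to prove \eqref{main} for regular $a$. Write $I=I(a)$, $\beta=\beta(a)$ and $b_i=ta_i+\log y_i$. Put
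\[
E_t=\{W_i>e^{b_i},\ i\in J\},\qquad \pi_t=t^\beta e^{-\ip ub}.
\]
We must show that $\P(E_t)/\pi_t$ has a finite positive limit that does not depend on $(y_i)$. We call a quantity \emph{negligible} if it is $o(t^{-L}\pi_t)$ for every $L$. When $b$ is compared with a vector in $\R^K$, it stands for $b_K$.

\smallskip\noindent
{\bf Step 1: a good event.} Choose $T$ so that $\delta_0T>I+1$ and $T>2+\sum_rs_r$ on every $\cP_\tau$. Choose $\eps\in(0,\min_ia_i)$ so that $I_\sigma(a)>I+2p_0\eps$ for all non-optimal $\sigma$. Fix a small $\eps_1>0$. Let $\Omega_t$ be the event on which the following hold.
\begin{itemize}
\item[(i)] $\Omega(Tt)$ occurs.
\item[(ii)] No bundle on $J$ with a non-optimal itinerary and $|\Gamma|\le Tt$ has $S(\Gamma)\ge t(a-\eps\one)$.
\item[(iii)] If $\Gamma$ is an admissible bundle on $K$ with $|\Gamma|\le Tt$ and $S(\Gamma)\ge ta_K-\sqrt t\,\one$, then $|\log^+W_j-\Phi_j(h)|\le\eps_1t$ for all $j\in J\setminus K$.
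\end{itemize}
We claim that $\P(\Omega_t^c)\le e^{-t(I+\kappa)}$ for large $t$. For (i) and (ii) this follows from Lemma \ref{lem:long} and \eqref{chernoff}. For (iii) it suffices to treat one bundle, since there are polynomially many. For any event $F$,
\[
\P\big(S(\Gamma)\ge ta_K-\sqrt t\,\one,\ F\big)\le Ce^{-\kappa h^\circ}e^{-tI+p_0\sqrt t}\,\P_\Gamma(F).
\]
Let $\eps_2>0$ be small. The last bound settles the case $h^\circ>\eps_2t$, so assume $h^\circ\le\eps_2t$. Outside an event of exponentially small $\P_\Gamma$-probability, two things hold during the first $2Tt$ steps. All partial sums of the vectors $\bfX_n$ are within $\eps_2t$ of their means, and the logarithm of every nonzero entry is at most $\eps_2t$ in modulus. Then, up to an error $C\eps_2t$, the value $\log w(\gamma)$ of any path with $|\gamma|\le2Tt$ is the sum of the mean increments along it.

The mean increment at vertex $l$ is $\partial_l\Lambda(\theta^r)$ during the $r$th critical stretch of $\Gamma$, and it is nonpositive after time $|\Gamma|$. There are at most $\eps_2t+d^2$ other steps. A path gains no more in a stretch than it would by staying at the best vertex it visits there. Conversely, any sequence $j\preceq j_1\preceq\dots\preceq j_m$ can be followed with a bounded delay. So the largest value of $\log w(\gamma)$ over these paths from $j$ is within $C\eps_2t$ of $\Phi_j(h)\ge0$. On $\Omega(Tt)$, \eqref{max} now gives the inequality in (iii) if $\eps_2$ is small enough. The claim follows.

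We shall use the following consequence, valid for large $t$:
\begin{equation}\label{adm}
\begin{gathered}
\text{on }E_t\cap\Omega_t,\text{ every bundle on }K\\
\text{with }S(\Gamma)\ge t(a_K-\eps\one)\text{ is admissible.}
\end{gathered}
\end{equation}
Indeed, by \eqref{max} we can complete such a bundle to a bundle on $J$ with $S\ge t(a-\eps\one)$. By (i) and (ii), the completed bundle has an optimal itinerary $\sigma$. By (R1), $u\in D_\sigma$.

\smallskip\noindent
{\bf Step 2: the main term.} Choose Lipschitz functions $\psi^\pm_\tau$ with values in $[0,1]$ such that
\begin{gather*}
\one\{g_\tau\ge-2\eps_1\}\le\psi^+_\tau\le\one\{g_\tau\ge-3\eps_1\},\\
\one\{g_\tau\ge3\eps_1\}\le\psi^-_\tau\le\one\{g_\tau\ge2\eps_1\}.
\end{gather*}
For a bundle with itinerary $\tau$, write $\psi^\pm(\Gamma)=\psi_\tau^\pm(h/t)$. If $\tau$ is not feasible and $\eps_1$ is small, then $\psi^\pm_\tau$ vanishes near $\cP_\tau$. In the sums below, which run over admissible bundles, such itineraries make a negligible contribution by Lemma \ref{lem:llt}(b) and Lemma \ref{lem:rivals}. So do the bundles with $|\Gamma|>Tt$. Moreover, for $N\ge2$,
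\begin{equation}\label{error}
\limsup_{t\to\infty}\frac1{\pi_t}\sum_{\ell>N}\sum_\Gamma\psi^\pm(\Gamma)\,\P\big(S(\Gamma)>b-C(\log\ell)\one,\ B_\ell(\Gamma)\big)\le\epsilon_N,
\end{equation}
where $\epsilon_N$ does not depend on $\eps_1$ and tends to $0$ as $N\to\infty$.

Order the paths by weight, and break ties lexicographically. Let $\chi(\Gamma)$ be the event that each $\gamma_i$, $i\in K$, is the best among its rivals at distance at most $N$. Let $R_i$ be the sum of $w(\gamma)/w(\gamma_i)$ over these rivals. On $\chi(\Gamma)$ we have $1\le R_i\le CN^d$. With $\log R=(\log R_i)_{i\in K}$, define
\[
p_t^\pm(b)=\sum_\Gamma\psi^\pm(\Gamma)\,\P\big(\chi(\Gamma),\ S(\Gamma)+\log R>b\big).
\]

Fix a feasible $\tau$ and the noncritical holding times, so that $Q=Q(\Gamma)$ is fixed. By \eqref{one} and Lemma \ref{lem:llt}(b), the terms with $\min_rh_r\le2N+2$ add up to $o(\pi_t)$. Consider the other terms. The variables $\chi$ and $R$ depend only on the steps within distance $N$ of a jump of $\Gamma$.

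Let $U_{h'}$ be the contribution to $S(\Gamma)$ of the critical holding steps that are farther than $N$ from every jump, and put $S'=S(\Gamma)-U_{h'}$. The vector $h-h'$ does not depend on $h$. Under $\P_\Gamma$, the triple $(\chi,R,S')$ is independent of $U_{h'}$, and its law does not depend on $h$ either. With $H(\zeta)=e^{-\ip u\zeta}\one\{\zeta>0\}$,
\begin{multline*}
\P\big(\chi(\Gamma),\ S(\Gamma)+\log R>b\big)\\
=Qe^{-\ip ub}\,\E_\Gamma\Big[\one_\chi\prod_{i\in K}R_i^{u_i}\;H(U_{h'}+S'+\log R-b)\Big].
\end{multline*}
Condition on $(\chi,R,S')$, sum over $h$, and apply Lemma \ref{lem:llt}(c). Parts (a) and (b) of that lemma justify taking the limit under the expectation. Then sum over the noncritical holding times, using \eqref{one} for domination. We obtain
\begin{equation}\label{mainterm}
\frac{p_t^\pm(b)}{\pi_t}\longrightarrow\sum_{\tau\text{ feasible},\ \beta_\tau=\beta}c_{\tau,N}\int_{\cP_\tau}\psi^\pm_\tau\rho_\tau,
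\end{equation}
with finite constants $c_{\tau,N}\ge0$ that depend neither on $\eps_1$ nor on $(y_i)$.

The set $\cP_\tau\cap\{g_\tau=0\}$ is a finite union of polytopes. By (R3) it has empty interior in $\cP_\tau$, so it is null. Hence, as $\eps_1\to0$, the two limits in \eqref{mainterm} tend to a common value $C_N$.

\smallskip\noindent
{\bf Step 3: the upper bound.} Work on $E_t\cap\Omega_t$. Let $\Gamma^*=(\gamma_i^*)_{i\in K}$ consist of the best paths, which exist by (i). By \eqref{max}, $S(\Gamma^*)\ge b-C(\log t)\one$. So $\Gamma^*$ is admissible by \eqref{adm}, and $\psi^+(\Gamma^*)=1$ by (iii). Clearly $\chi(\Gamma^*)$ occurs.

By \eqref{adm} again, a path from $i$ that is not a rival of $\gamma_i^*$ has weight less than $e^{t(a_i-\eps)}$. By (i), the total weight of such paths is $o(w(\gamma_i^*))$.

Suppose that no $B_\ell(\Gamma^*)$ with $\ell>N$ occurs. Then $W_i\le(1+\epsilon'_N)\,w(\gamma_i^*)R_i$ for large $t$, where $\epsilon'_N=C\sum_{\ell>N}\ell^de^{-\delta\ell}$.

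Otherwise let $\ell>N$ be the largest index for which $B_\ell(\Gamma^*)$ occurs. It exists by (i), since $\delta\le\delta_0$. Rivals at distance at most $\ell$ weigh no more than $\gamma_i^*$, and the farther ones have total weight $O(w(\gamma_i^*))$. So $W_i\le C\ell^dw(\gamma_i^*)$, and the event in \eqref{error} occurs for $\Gamma^*$ and $\ell$.

Sum over the possible values of $\Gamma^*$. Apply \eqref{error}, and apply \eqref{mainterm} with $b-\log(1+\epsilon'_N)\one$ in place of $b$. Letting $\eps_1\to0$, we get
\begin{equation}\label{upper}
\limsup_{t\to\infty}\P(E_t)/\pi_t\le(1+\epsilon'_N)^{p_0}C_N+\epsilon_N .
\end{equation}

\smallskip\noindent
{\bf Step 4: the lower bound.} Let $\Gamma$ be admissible, with $|\Gamma|\le Tt$ and $\psi^-(\Gamma)>0$. Consider the event
\[
F(\Gamma)=\Big(\Omega_t\cap\chi(\Gamma)\cap\{S(\Gamma)+\log R>b\}\Big)\setminus\bigcup_{\ell>N}B_\ell(\Gamma).
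\]
On $F(\Gamma)$ we have $W_i\ge w(\gamma_i)R_i>e^{b_i}$ for $i\in K$. By (iii) we also have $W_j>e^{b_j}$ for $j\in J\setminus K$. So $F(\Gamma)\subset E_t$.

Moreover $\Gamma=\Gamma^*$ on $F(\Gamma)$. Indeed, $w(\gamma_i^*)\ge w(\gamma_i)$, so $\gamma_i^*$ is a rival of $\gamma_i$ by \eqref{adm}. Its distance is at most $N$, because no $B_\ell(\Gamma)$ with $\ell>N$ occurs. Then $\chi(\Gamma)$ gives $\gamma_i^*=\gamma_i$.

The events $F(\Gamma)$ are therefore disjoint. Intersecting with $\Omega_t$ has a negligible cost, as there are polynomially many bundles. By \eqref{error} and \eqref{mainterm},
\begin{equation}\label{lower}
\liminf_{t\to\infty}\P(E_t)/\pi_t\ge C_N-\epsilon_N .
\end{equation}
Inequality \eqref{upper} for one value of $N$, together with \eqref{lower}, shows that $(C_N)$ is bounded. Letting $N\to\infty$, we conclude that $\P(E_t)/\pi_t$ converges to $C(a)=\lim_NC_N<\infty$.

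\smallskip\noindent
{\bf Step 5: positivity.} Take a feasible $\tau$ with $\beta_\tau=\beta$. By (R3), we can fix $\eps_1$ so small that $\int_{\cP_\tau}\psi^-_\tau\rho_\tau>0$. Consider the bundles with itinerary $\tau$, $h^\circ=0$, $|\Gamma|\le Tt$ and $\psi^-(\Gamma)>0$. For each of them put
\[
F'(\Gamma)=\Big(\Omega_t\cap\{S(\Gamma)-b\in(0,1]^K\}\Big)\setminus\bigcup_{\ell>N}B_\ell(\Gamma).
\]
As in Step 4, $F'(\Gamma)\subset E_t$. Change the measure to $\P_\Gamma$, condition on the jump steps, and apply Lemma \ref{lem:llt}(c) and \eqref{error}. This gives
\[
\liminf_{t\to\infty}\frac1{\pi_t}\sum_\Gamma\psi^-(\Gamma)\,\P(F'(\Gamma))\ge\kappa-\epsilon_N,
\]
where $\kappa>0$ does not depend on $N$. Fix $N\ge1/\delta$ with $\epsilon_N<\kappa/2$.

Suppose that $F'(\Gamma)$ and $F'(\Gamma')$ both occur. By \eqref{adm}, each $\gamma_i'$ is a rival of $\gamma_i$, and $w(\gamma_i')>e^{-1}w(\gamma_i)$. Its distance is therefore at most $N$. So at most $(CN^d)^k$ of the events $F'(\Gamma)$ occur together. Hence $C(a)\ge\frac\kappa2(CN^d)^{-k}>0$.
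\end{proof}

\subsection{Regular variation}
We now scale each coordinate by its own quantiles. Put
\[
\wt\alpha_i=\min\{\alpha_j:\ i\preceq j\le d\}.
\]
Let $q_i$ be the largest number of distinct vertices $j$ with $\alpha_j=\wt\alpha_i$ on a path from $i$.

Apply Theorem \ref{thm:main} with $J=\{i\}$ and $a=1$. This direction is regular, and $u=\wt\alpha_i$. An itinerary with $m\ge1$ critical vertices has $\dim\cP_\tau=m-1$. Therefore
\begin{equation}\label{marginal}
\P(W_i>x)\sim C_ix^{-\wt\alpha_i}(\log x)^{q_i-1},\qquad C_i\in(0,\infty).
\end{equation}
For distinct $\alpha_j$ this is the result of \cite{MS}. Put $b_i(x)=\big(x(\log x)^{q_i-1}\big)^{1/\wt\alpha_i}$. Then $x\,\P(W_i>b_i(x))$ converges to a constant $c_i\in(0,\infty)$.

We call $(\wt\alpha_i,q_i)$ the \emph{level} of $i$. A vertex $j$ is a \emph{source} if $\alpha_j=\wt\alpha_j$. For a source $j$, let $\cG_j$ be the set of $i\preceq j$ that have the same level as $j$. Every $i$ lies in some $\cG_j$: take the first vertex with $\alpha_j=\wt\alpha_i$ on a path that realizes $q_i$.

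Let $\P_j$ be the law under which the matrices are i.i.d.\ and tilted by $A_{jj}^{\alpha_j}$. Define a vector $V^{(j)}$ by
\[
V^{(j)}_i=\lim_{n\to\infty}\frac{(\bfPi_n)_{ij}}{(\bfPi_n)_{jj}}\quad\text{for }i\in\cG_j,\qquad V_i^{(j)}=0\quad\text{otherwise}.
\]
The ratios increase with $n$, so the limits exist, and they are positive on $\cG_j$.

\begin{theorem}\label{thm:rv}
Assume {\rm(A1)--(A4)}. Then $\E_j(V_i^{(j)})^{\alpha_j}<\infty$. As $x\to\infty$, vaguely on $[0,\infty]^d\setminus\{0\}$,
\[
x\,\P\Big(\Big(\frac{W_i}{b_i(x)}\Big)_{i\le d}\in\cdot\Big)\longrightarrow
\sum_{j\text{ source}}c_j\int_0^\infty\P_j\big(rV^{(j)}\in\cdot\big)\,\alpha_jr^{-\alpha_j-1}\,dr .
\]
In particular, $W_i$ and $W_l$ are asymptotically dependent if and only if $i$ and $l$ lie in a common set $\cG_j$.
\end{theorem}

This is non-standard regular variation in the sense of \cite{Res}. The proof adapts the finite-horizon decomposition of \cite{DMS,MS}. The mechanism behind the asymptotic independence is that of \cite{MW}.

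\begin{proof}
We use Breiman's lemma \cite[Lemma B.5.1]{BDM}. It states that if $Y\ge0$ is regularly varying with index $\alpha$, and $\xi\ge0$ is independent of $Y$ with a finite moment of some order above $\alpha$, then $\P(\xi Y>x)/\P(Y>x)\to\E\xi^\alpha$.

Write $\bfW=\bfPi_n\bfW'+\mathbf R_n$, where $\bfW'$ is a copy of $\bfW$ independent of $\bfPi_n$. Both $\bfPi_n$ and $\mathbf R_n$ have finite moments of order $p>\max_j\alpha_j$. Let $i\preceq l\le d$. By \eqref{marginal}, either $l$ has the same level as $i$, or $\P(W_l>x)=o(\P(W_i>x))$. The second case holds whenever $i$ is a source and $l\ne i$.

First we show that distinct sources $j$ and $l$ satisfy, for every $\eps>0$,
\begin{equation}\label{indep}
x\,\P\big(W_j>\eps b_j(x),\ W_l>\eps b_l(x)\big)\to0 .
\end{equation}
Outside an event of probability $o(1/x)$ we have $W_j\le(\bfPi_n)_{jj}W_j'+\eps b_j(x)/2$, and likewise for $l$. On the event in \eqref{indep} this implies
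\[
\xi_n\max\Big\{\Big(\frac{W'_j}{b_j(x)}\Big)^{\alpha_j},\Big(\frac{W'_l}{b_l(x)}\Big)^{\alpha_l}\Big\}\ge\kappa_\eps,
\qquad \xi_n=(\bfPi_n)_{jj}^{\alpha_j/2}(\bfPi_n)_{ll}^{\alpha_l/2}.
\]
By Breiman's lemma, the upper limit in \eqref{indep} is at most
\[
C_\eps\E\xi_n=C_\eps\exp\big(n\Lambda(\tfrac12\alpha_je_j+\tfrac12\alpha_le_l)\big).
\]
By strict convexity this tends to $0$ as $n\to\infty$, which proves \eqref{indep}.

Next define $\mathbf Y_n$ by
\[
Y_{n,i}=\sum_{j:\,i\in\cG_j}(\bfPi_n)_{ij}W'_j\le W_i .
\]
The difference $W_i-Y_{n,i}$ consists of terms with lighter tails than $W_i$, and of terms $(\bfPi_n)_{il}W_l'$ in which $l$ has the level of $i$ but is not a source. In the latter case no vertex $v$ with $i\preceq v\preceq l$ is a source, and all of them have the level of $i$. So $\alpha_v>\wt\alpha_i$ for these $v$, and $\E(\bfPi_n)_{il}^{\wt\alpha_i}\le Cn^Ce^{-\kappa n}$. Breiman's lemma gives
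\begin{equation}\label{approx}
\lim_{n\to\infty}\limsup_{x\to\infty}x\,\P\big(W_i-Y_{n,i}>\eps b_i(x)\big)=0 .
\end{equation}

By \eqref{marginal} and \eqref{indep}, the scaled vector of the sources has a limit measure carried by the axes. Its density on the $j$th axis is $c_j\alpha_jr^{-\alpha_j-1}$. Recall that $b_i=b_j$ for $i\in\cG_j$. Condition on $\bfPi_n$, and use Potter's bounds for domination. We obtain
\[
x\,\P\big((Y_{n,i}/b_i(x))_i\in\cdot\big)\to
\sum_jc_j\int_0^\infty\P\Big(r\big((\bfPi_n)_{ij}\one\{i\in\cG_j\}\big)_i\in\cdot\Big)\alpha_jr^{-\alpha_j-1}dr .
\]
The substitution $r\mapsto r/(\bfPi_n)_{jj}$ turns the right side into the measure in the theorem, with $V^{(j)}$ replaced by its $n$th approximation.

Finally, $W_i\ge(\bfPi_n)_{ij}W_j'$ and Breiman's lemma give $\E(\bfPi_n)_{ij}^{\alpha_j}\le c_i/c_j$ for $i\in\cG_j$. By monotone convergence, $\E_j(V^{(j)}_i)^{\alpha_j}\le c_i/c_j$. We may therefore let $n\to\infty$, and \eqref{approx} completes the proof.
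\end{proof}

For any two coordinates, Theorem \ref{thm:rate} with $J=\{i,l\}$ gives
\[
\P(W_i>b_i(x),\ W_l>b_l(x))=x^{-1/\eta+o(1)},\qquad \eta=\frac1{I(1/\wt\alpha_i,1/\wt\alpha_l)} .
\]
The number $\eta$ is the coefficient of tail dependence of Ledford and Tawn \cite{LT}.

\section{Application to GARCH$(1,1)$ processes}\label{sec:garch}

\subsection{The bivariate equation}
Let $d=2$ and $A_{12}>0$, as in \cite{DMS}, and take $J=\{1,2\}$. Every itinerary is contained in one of the following three:
\[
(1,2),(1,\dagger),(2,\dagger);\qquad (1,2),(2,2),(2,\dagger);\qquad (1,2),(2,2),(\dagger,2).
\]
In the first one the two paths never meet before $\dagger$. In the other two they merge. Put $D=\{v\in[0,\infty)^2:\Lambda(v)\le0\}$ and
\[
D'=\{v\in D:\ v_1\le\min(\alpha_1,\alpha_2)\},\qquad D''=\{v\in D:\ v_1+v_2\le\alpha_2\}.
\]
Then \eqref{rate} becomes
\begin{equation}\label{biv}
I(a)=\min\Big\{\max_{v\in D'}\ip va,\ \max_{v\in D''}\ip va\Big\}.
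\end{equation}

\begin{corollary}\label{cor:biv}
Assume {\rm(A1)--(A4)}, with $d=2$ and $A_{12}>0$.
\begin{itemize}
\item[(i)] If $\alpha_1>\alpha_2$, then $W_1$ and $W_2$ are asymptotically dependent.
\item[(ii)] If $\alpha_1=\alpha_2$, they are asymptotically independent, and $\eta=1$.
\item[(iii)] If $\alpha_1<\alpha_2$, they are asymptotically independent, and $\eta<1$.
\end{itemize}
In case {\rm(iii)}, put $a=(1/\alpha_1,1/\alpha_2)$. The two maxima in \eqref{biv} are attained at unique points $u'$ and $u''$. Let $u$ be the one with the smaller value. Unless $u'\ne u''$ and $\ip{u'}a=\ip{u''}a$, there is $C\in(0,\infty)$ such that
\[
\P\big(W_1>y_1x^{1/\alpha_1},\ W_2>y_2x^{1/\alpha_2}\big)\sim Cy_1^{-u_1}y_2^{-u_2}\,x^{-1/\eta}(\log x)^\beta .
\]
Here $1/\eta=u_1/\alpha_1+u_2/\alpha_2$. We have $\beta=-1/2$ if $u_1<\alpha_1$ and $u_1+u_2<\alpha_2$, and $\beta=0$ otherwise.
\end{corollary}

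\begin{proof}
In case (i), $\cG_2=\{1,2\}$. In cases (ii) and (iii), both vertices are sources and $\cG_j=\{j\}$. So the statements on dependence follow from Theorem \ref{thm:rv}. In case (ii), the second maximum in \eqref{biv} at $a=\one/\alpha_2$ equals $1$ and the first is at least $1$. Hence $\eta=1$.

Consider case (iii). By strict convexity, the midpoint of $(\alpha_1,0)$ and $(0,\alpha_2)$ is an interior point of $D'\cap D''$. Therefore $I(a)>1$. On the axes we have $\ip va\le1$ for $v\in D$, so maximizers have two positive coordinates.

Each $D_\sigma$ is cut out of the strictly convex set $\{\Lambda\le0\}$ by half-planes with normals $e_1$, $e_2$ or $e_1+e_2$. None of these is parallel to $a$, so maximizers are unique. An optimal itinerary is contained in one of the three listed above, which is then optimal with the same maximizer. Thus (R1) holds outside the excluded case, with $K=\{1,2\}$. Condition (R2) holds because $a_1\ne a_2$, and (R3) is void.

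No itinerary has three critical configurations, since $u>0$ and $\alpha_1\ne\alpha_2$. Only the configuration $(1,2)$ can have a drift parallel to $a$. So every nonempty $\cP_\tau$ is a point, and $\beta_\tau=(m-2)/2$. By \eqref{kkt}, the configuration $(1,2)$ is critical.

If $u_1<\alpha_1$ and $u_1+u_2<\alpha_2$, no other configuration is critical, and $\beta=-1/2$. If $u=u'$ and $u_1=\alpha_1$, then by \eqref{kkt} the itinerary $(1,2),(1,\dagger)$ is feasible with $m=2$. If $u=u''$ and $u_1+u_2=\alpha_2$, the same holds for $(1,2),(2,2)$. In both cases $\beta=0$.

These cases are exhaustive. If $u=u'$ with $u_1<\alpha_1$, or $u=u''$ with $u_1+u_2<\alpha_2$, then $u$ maximizes $\ip va$ on all of $D$, which forces $u=u'=u''$.
\end{proof}

\begin{remark}\label{rem:convex}
Let $A_{11}$ and $A_{22}$ be independent, let $\alpha_1<\alpha_2$, and put $a=(1/\alpha_1,1/\alpha_2)$. The point $v=(\alpha_1,\alpha_2-\alpha_1)$ lies in $D'\cap D''$ and satisfies $\Lambda(v)<0$. So both maxima in \eqref{biv} exceed $\ip va=2-\alpha_1/\alpha_2$. On the other hand $I(1,0)=\alpha_1$ and $I(1,1)\le\alpha_2$. If $I$ were convex, these two values would give $I(a)\le2-\alpha_1/\alpha_2$. Hence $I$ is not convex.

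The set $D''$ also shows that $I(a)\le\alpha_2/\alpha_1$. So for $\alpha_2<2\alpha_1$ we have $\eta>1/2$, however small the positive entry $A_{12}$ is. Two independent coordinates would have $\eta=1/2$.
\end{remark}

\subsection{Constant conditional correlation models}
In the model of Bollerslev \cite{Bol} and Jeantheau \cite{Jea}, the returns $Y_{i,n}$ and the squared volatilities $W_{i,n}$ satisfy
\[
Y_{i,n}=W_{i,n}^{1/2}Z_{i,n},\qquad
W_{i,n}=\omega_i+\sum_{j=1}^d\big(\phi_{ij}Y_{j,n-1}^2+\lambda_{ij}W_{j,n-1}\big).
\]
This is \eqref{sre} with $(\bfA_n)_{ij}=\phi_{ij}Z_{j,n-1}^2+\lambda_{ij}$ and $B_i=\omega_i$.

Let the vectors $\bfZ_n$ be i.i.d.\ centered Gaussian with a nonsingular correlation matrix. Assume that $\omega_j,\phi_{jj},\lambda_{jj}>0$ and $\E\log(\phi_{jj}Z_j^2+\lambda_{jj})<0$ for all $j$. For $i\neq j$, assume that either $\phi_{ij}=\lambda_{ij}=0$, or $i<j$, $\phi_{ij}\ge0$ and $\lambda_{ij}>0$. Then (A1)--(A4) hold, so all the results above apply to the squared volatilities. For simultaneous losses we obtain the following.

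\begin{corollary}
In the stationary model, for every $J$ and every regular $a\in(0,\infty)^J$,
\[
\P\big(Y_{i,0}<-x^{a_i/2},\ i\in J\big)\sim
C(a)\,\E\Big[\prod_{i\in J}|Z_i|^{2u_i}\one\{Z_i<0\}\Big]\,x^{-I(a)}(\log x)^{\beta(a)} .
\]
\end{corollary}

\begin{proof}
The vector $\bfZ_0$ is independent of $\bfW_0$. Condition on it and apply \eqref{main} with $y_i=Z_i^{-2}$. It remains to justify taking the limit under the expectation.

The event $\{\max_i|Z_i|>\log x\}$ has probability $o(x^{-L})$ for every $L$. On its complement, replacing $y_i$ by $\min(y_i,1)$ increases the conditional probability. Since \eqref{main} holds for all functions $y_i(x)$ with $\log y_i=o(\sqrt{\log x})$, it holds uniformly for $|\log y_i|\le2\log\log x$. For large $x$ the normalized conditional probability is therefore at most $2C(a)\prod_i\max(1,Z_i^2)^{u_i}$, which is integrable.
\end{proof}

\end{document}
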